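\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=24truemm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\GD}{\operatorname{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A telescoping proof of the $2$-$3$-$2$ formula]{A telescoping proof of the $2$-$3$-$2$ formula for multiple Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short elementary proof of Bachmann's lift of Zagier's formula for $\zeta(2,\ldots,2,3,2,\ldots,2)$ to multiple Eisenstein series. The main step is a double series which telescopes in both of its indices. Built from the function $z$, it gives Zagier's formula, and built from $\sin\pi z$, it gives a $q$-analogue. Summing over the lattice row by row combines the two into Bachmann's identity.
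\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of a theorem of Bachmann \cite{Ba2}, which extends Zagier's $2$-$3$-$2$ formula \cite{Z} from the multiple zeta values
\[
 \zeta(k_1,\ldots,k_r)=\sum_{n_1>\cdots>n_r>0}\frac1{n_1^{k_1}\cdots n_r^{k_r}}
\]
to the multiple Eisenstein series of Gangl, Kaneko and Zagier \cite{GKZ}. For $\tau$ in the upper half-plane $\HH$, order the points $m\tau+n$ of $\ZZ\tau+\ZZ$ lexicographically by $(m,n)$, and denote this order by $\succ$. With $\ZZ_M=\ZZ\cap(-M,M)$ and $k_1,\ldots,k_r\geq2$, these series are
\begin{equation}\label{eq:MES}
 G(k_1,\ldots,k_r)=\lim_{M\to\infty}\lim_{N\to\infty}
 \sum_{\substack{\lambda_1\succ\cdots\succ\lambda_r\succ0\\ \lambda_i\in\ZZ_M\tau+\ZZ_N}}
 \frac1{\lambda_1^{k_1}\cdots\lambda_r^{k_r}}\,.
\end{equation}
They are holomorphic functions of $\tau$, and their expansions in $q=e^{2\pi i\tau}$ start with $\zeta(k_1,\ldots,k_r)$, see \cite{GKZ,BT}. In depth one we have the classical expansion
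\begin{equation}\label{eq:depth-one}
 G(k)=\zeta(k)+\tilde g(k),\qquad
 \tilde g(k)=\frac{(-2\pi i)^k}{(k-1)!}\sum_{c,d\geq1}d^{k-1}q^{cd}.
\end{equation}
Let $\{2\}^n$ stand for $n$ consecutive entries $2$, let $G(\{2\}^0)=1$, and put $\GD=2\pi i\,\frac{d}{d\tau}$.

Zagier's formula evaluates $\zeta(\{2\}^a,3,\{2\}^b)$ and is an input to Brown's proof of Hoffman's conjecture \cite{Br}. Zagier obtained it by comparing two entire functions of exponential growth. Later proofs use ${}_3F_2$-transformations \cite{L}, finite binomial identities and double Euler sums \cite{HHT}, or trigonometric integrals \cite{LLO}. Bachmann discovered that the formula holds for multiple Eisenstein series once derivatives are added. His proof, the only one we know of, rests on several substantial results. These are the description of the Fourier expansion by the Goncharov coproduct \cite{BT}, Brown's kernel theorem and motivic lift of Zagier's formula \cite{Br}, the $\mathfrak{sl}_2$-action on multiple Eisenstein series \cite{BKM,BK}, and Yu's modularity criterion \cite{Y}. The proof below uses none of them, and it does not assume Zagier's formula. Besides \eqref{eq:depth-one} and holomorphy in $\tau$, it needs only Euler's sine product and basic complex analysis.

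For $a,b,m\geq0$ and $j\geq1$, Bachmann's coefficients are given by $c_{-1,b}^{j,m}=0$ and
\begin{equation}\label{eq:c}
 c_{a,b}^{j,0}=2(-1)^j\left(\binom{2j}{2b+2}-(1-4^{-j})\binom{2j}{2a+1}\right),
 \qquad
 c_{a,b}^{j,m+1}=\frac{c_{a,b}^{j,m}-c_{a-1,b}^{j,m}}{2(m+1)(2j+m+1)}\,.
\end{equation}

\begin{mainthm}[Bachmann \cite{Ba2}]
For all $a,b\geq0$ and $\tau\in\HH$,
\begin{equation}\label{eq:main}
 G(\{2\}^a,3,\{2\}^b)=\sum_{\substack{j\geq1,\ m\geq0\\ j+m\leq a+b+1}}
 c_{a,b}^{j,m}\,G(\{2\}^{a+b+1-j-m})\,\GD^mG(2j+1).
\end{equation}
\end{mainthm}

The constant term of \eqref{eq:main} is Zagier's formula. We work with the following generating series, which are modelled on those of \cite{Z}:
\begin{align*}
 F(x,y)&=\sum_{a,b\geq0}(-1)^{a+b}G(\{2\}^a,3,\{2\}^b)\,x^{2a+1}y^{2b+2},\\
 \theta(z)&=\sum_{n\geq0}(-1)^nG(\{2\}^n)\,z^{2n+1},
 \qquad A(z)=\sum_{j\geq1}G(2j+1)\,z^{2j},\\
 B(x,y)&=\sum_{j\geq1,\ m\geq0}\beta_{j,m}\GD^mG(2j+1)\,(x^2-y^2)^m\bigl((x+y)^{2j}-(x-y)^{2j}\bigr),
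\end{align*}
where
\[
 \beta_{j,m}=\frac{(1-4^{-j})\,(2j)!}{2^m\,m!\,(2j+m)!}\,.
\]
The Main Theorem is the coefficientwise form of
\begin{equation}\label{eq:gen}
 F(x,y)=\theta(y)B(x,y)-\theta(x)\bigl(A(x+y)+A(x-y)-2A(x)\bigr).
\end{equation}
For instance, the case $a=b=1$ is the coefficient of $x^3y^4$, namely
\begin{align*}
 G(2,3,2)={}&\Bigl(\tfrac{315}{8}G(7)-\tfrac{15}{2}G(2)G(5)-\tfrac12G(2)\GD G(3)-\tfrac1{16}\GD^2G(3)\Bigr)\\
 &-\bigl(30\,G(7)-2\,G(2)G(5)\bigr).
\end{align*}

The idea of the proof can be seen in the constant term. There $F(x,y)$ is a sum over the integer $n\geq1$ which carries the exponent $3$. Into its $n$-th term we insert the telescoping sum
\[
 \frac xn\prod_{|l|\leq n}\frac1{x+l}=\sum_{k\neq0}\sgn(k)\prod_{|l|\leq n}\frac1{x+k+l}\,.
\]
This removes one factor $1/n$, after which the sum over $n$ telescopes as well. The remaining sum over $k$ is the right side of Zagier's formula. The same computation with sines in place of the linear factors gives a $q$-analogue, in which the derivatives appear. Both are done at once in Section~\ref{sec:telescoping}, and in Section~\ref{sec:proof} we combine them into \eqref{eq:gen}.

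Summing a double series in two ways is an old method, familiar from proofs of $\zeta(2,1)=\zeta(3)$ \cite[Section~2]{BB} and close to the connected sums of Seki and Yamamoto \cite{SY}. Related telescoping identities for binomial and $q$-binomial coefficients are used for zeta-star values in \cite{HHT,HHZ}. Splitting the lattice into rows is the usual way to compute Fourier expansions \cite{GKZ,BT}, and for $G(\{2\}^n)$ it is carried out in \cite{Ba1}. Lemma~\ref{lem:row} is an explicit case of Bouillot's reduction of multitangent functions to monotangent functions \cite{Bo}, which we prove directly.

\section{The telescoping sums}\label{sec:telescoping}

In this section, we prove Zagier's formula together with a $q$-analogue. Both sides of \eqref{eq:main} are holomorphic in $\tau$, so by the identity theorem we may fix $\tau\in i\RR_{>0}$ for the rest of the paper. The variables $x,y$ range over the polydisc $|x|,|y|<\frac14\min(1,|\tau|)$.

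Put $S(z)=\sin(\pi z)/\pi$. We treat the two cases
\[
 \omega=1,\quad s(z)=z\qquad\text{and}\qquad\omega=\tau,\quad s(z)=S(z)
\]
simultaneously. In both, $s$ is odd and satisfies
\begin{equation}\label{eq:addition}
 s(z\pm w)=s(z)s'(w)\pm s'(z)s(w),\qquad s(z+w)s(z-w)=s(z)^2-s(w)^2.
\end{equation}
Define
\[
 p_n(z)=1-\frac{s(z)^2}{s(n\omega)^2},\qquad
 T_n(z)=s(z)\prod_{l=1}^np_l(z),\qquad
 T(z)=\lim_{n\to\infty}T_n(z).
\]
By \eqref{eq:addition}, $T_n(z)$ is a constant multiple of $\prod_{|l|\leq n}s(z+l\omega)$, and hence
\begin{equation}\label{eq:shift}
 \frac{s(z-n\omega)}{T_n(z)}=\frac{s(z+\omega+n\omega)}{T_n(z+\omega)}\,.
\end{equation}
For $\omega=1$, Euler's product gives $T=S$. For $\omega=\tau$, letting $n\to\infty$ in \eqref{eq:shift} gives $T(z)=-e^{\pi i(2z+\tau)}T(z+\tau)$. Thus, for all $k\in\ZZ$,
\begin{equation}\label{eq:multiplier}
 T(x)=e_k(x)\,T(x+k\omega),\qquad
 e_k(x)=\begin{cases}(-1)^k,&\omega=1,\\ (-1)^ke^{\pi i(2kx+k^2\tau)},&\omega=\tau.\end{cases}
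\end{equation}
Finally, for $x,y$ as above and $|z|<|\omega|/2$, consider the locally uniformly convergent series
\begin{align*}
 F_\omega(x,y)&=s(x)s(y)^2\sum_{n\geq1}\frac{s'(n\omega)}{s(n\omega)^3}\prod_{l>n}p_l(x)\prod_{0<l<n}p_l(y),\\
 A_\omega(z)&=\frac12\sum_{k\geq1}\left(\frac{s'}{s}(k\omega+z)+\frac{s'}{s}(k\omega-z)-2\,\frac{s'}{s}(k\omega)\right),\\
 B_\omega(x,y)&=\frac12\sum_{k\neq0}\sgn(k)\,e_k(x)\left(\frac1{s(k\omega+x-y)}-\frac1{s(k\omega+x+y)}\right).
\end{align*}

\begin{prop}\label{prop:telescoping}
In both cases, we have
\[
 F_\omega(x,y)=T(y)B_\omega(x,y)-T(x)\bigl(A_\omega(x+y)+A_\omega(x-y)-2A_\omega(x)\bigr).
\]
\end{prop}

\begin{proof}
By continuity we may assume $x\neq0$, so that $T(x)\neq0$. Write $x_k=x+k\omega$, and let $n\geq1$. Expanding both numerators of \eqref{eq:shift} by \eqref{eq:addition} gives
\[
 \frac{s'(n\omega)}{s(n\omega)}\left(\frac{s(x_k)}{T_n(x_k)}-\frac{s(x_{k+1})}{T_n(x_{k+1})}\right)
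 =\frac{s'(x_k)}{T_n(x_k)}+\frac{s'(x_{k+1})}{T_n(x_{k+1})}\,.
\]
Sum this over $k\geq0$ and subtract the sum over $k<0$. Since $s(x_k)/T_n(x_k)$ and $s'(x_k)/T_n(x_k)$ are $O(k^{-2})$, we get
\begin{equation}\label{eq:tel-k}
 \frac{s'(n\omega)}{s(n\omega)}\,\frac{s(x)}{T_n(x)}=\sum_{k\neq0}\sgn(k)\frac{s'(x_k)}{T_n(x_k)}\,.
\end{equation}
For the sum over $n$, we use that $T_n=p_nT_{n-1}$ implies
\begin{equation}\label{eq:tel-n}
 \frac{T_n(y)}{T_n(z)}-\frac{T_{n-1}(y)}{T_{n-1}(z)}=\bigl(s(z)^2-s(y)^2\bigr)\frac{T_{n-1}(y)}{s(n\omega)^2\,T_n(z)}\,.
\end{equation}
Multiply \eqref{eq:tel-k} by $s(y)T_{n-1}(y)/s(n\omega)^2$ and sum over $1\leq n\leq N$. By \eqref{eq:tel-n}, the result is
\begin{equation}\label{eq:finite}
 s(x)s(y)\sum_{n=1}^N\frac{s'(n\omega)}{s(n\omega)^3}\frac{T_{n-1}(y)}{T_n(x)}
 =\sum_{k\neq0}\sgn(k)\,h_k\left(\frac{T_N(y)}{T_N(x_k)}-\frac{s(y)}{s(x_k)}\right),
\end{equation}
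where $h_k=s(y)s'(x_k)/\bigl(s(x_k)^2-s(y)^2\bigr)=O(k^{-2})$.

As $N\to\infty$, the left side tends to $F_\omega(x,y)/T(x)$. To take the limit on the right, note that $|s(x_l)|\geq|s(x_{l'})|$ whenever $|l|>|l'|$. This is clear for $\omega=1$, and for $\omega=\tau\in i\RR_{>0}$ it follows from $|\sin z|^2=\sin^2(\Re z)+\sinh^2(\Im z)$. So \eqref{eq:shift} gives $|T_N(x_{k+1})|\geq|T_N(x_k)|$ for $k\geq0$. Applying this to $x$ and $-x$, we find $|T_N(x_k)|\geq|T_N(x)|$ for all $k\in\ZZ$. The bracket in \eqref{eq:finite} is therefore bounded uniformly in $N$ and $k$. Dominated convergence and \eqref{eq:multiplier} now give
\[
 F_\omega(x,y)=T(y)\sum_{k\neq0}\sgn(k)\,e_k(x)\,h_k-T(x)\sum_{k\neq0}\sgn(k)\,h_k\frac{s(y)}{s(x_k)}\,.
\]
This is the assertion, because $s'/s$ is odd and \eqref{eq:addition} yields
\[
 2h_k=\frac1{s(x_k-y)}-\frac1{s(x_k+y)},\qquad
 2h_k\frac{s(y)}{s(x_k)}=\frac{s'}{s}(x_k+y)+\frac{s'}{s}(x_k-y)-2\,\frac{s'}{s}(x_k).
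\]
For the last identity, take the logarithmic derivative of $s(z+y)s(z-y)=s(z)^2-s(y)^2$ in $z$.
\end{proof}

Next we identify $A_1,B_1$ with the constant terms of $A,B$, and $A_\tau,B_\tau$ with the remaining parts of their Fourier expansions.

\begin{lem}\label{lem:taylor}
We have $A=A_1+A_\tau$ and $B=B_1+B_\tau$. Moreover, $B_1(x,y)=B_1(y,x)$.
\end{lem}

\begin{proof}
Put $u=x+y$ and $v=x-y$. For $\omega=1$, geometric series give
\begin{align*}
 A_1(z)&=\sum_{k\geq1}\frac{z^2}{k(k^2-z^2)}=\sum_{j\geq1}\zeta(2j+1)z^{2j},\\
 B_1(x,y)&=\sum_{k\geq1}(-1)^{k-1}\left(\frac{k}{k^2-u^2}-\frac{k}{k^2-v^2}\right)
 =\sum_{j\geq1}(1-4^{-j})\zeta(2j+1)\bigl(u^{2j}-v^{2j}\bigr).
\end{align*}
These are the constant terms of $A$ and $B$, and the second is symmetric in $x$ and $y$.

For $\omega=\tau$, we use the expansions
\[
 \frac{S'}{S}(z)=-\pi i-2\pi i\sum_{d\geq1}e^{2\pi idz},\qquad
 \frac1{S(z)}=-2\pi i\sum_{r\geq1\text{ odd}}e^{\pi irz}\qquad(\Im z>0).
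\]
The first one gives
\[
 A_\tau(z)=-2\pi i\sum_{c,d\geq1}q^{cd}\bigl(\cos(2\pi dz)-1\bigr)=\sum_{j\geq1}\tilde g(2j+1)z^{2j},
\]
so $A=A_1+A_\tau$ by \eqref{eq:depth-one}. In $B_\tau$ we write $2x=u+v$. The term of index $-k$ then arises from that of index $k$ by $(u,v)\mapsto(-u,-v)$, and the second expansion with $l=k+r$ gives
\[
 B_\tau(x,y)=-2\pi i\sum_{\substack{0<k<l\\ k+l\text{ odd}}}(-1)^kq^{kl/2}\bigl(\cos\pi(ku+lv)-\cos\pi(lu+kv)\bigr).
\]
Since $k+l$ is odd, the summand is symmetric in $k$ and $l$. We may therefore sum over all even $k>0$ and odd $l>0$ instead. We may also include the even $l>0$, because the summand is antisymmetric when $k$ and $l$ are both even. Hence
\[
 B_\tau(x,y)=-2\pi i\sum_{c,d\geq1}q^{cd}\bigl(\cos\pi(2du+cv)-\cos\pi(cu+2dv)\bigr).
\]
The terms are $O(|q|^{cd/4})$ for $|u|,|v|<|\tau|/2$, which justifies the rearrangements and allows us to expand termwise. The series is antisymmetric in $u,v$ and contains only monomials of even total degree. It is thus a linear combination of the $(uv)^m(u^{2j}-v^{2j})$ with $j\geq1$ and $m\geq0$. Exchanging $c$ and $d$ in the second cosine, we find that the coefficient of $u^{2j+m}v^m$ is
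\[
 -2\pi i\,\frac{(\pi i)^{2j+2m}(2^{2j+m}-2^m)}{(2j+m)!\,m!}\sum_{c,d\geq1}d^{2j}(cd)^mq^{cd}
 =\beta_{j,m}\GD^m\tilde g(2j+1).
\]
As $\GD$ annihilates constants, \eqref{eq:depth-one} gives $B=B_1+B_\tau$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The lattice points $\lambda\succ0$ form the half-row $\ZZ_{>0}$, followed by the full rows $m\tau+\ZZ$ for $m\geq1$. For a full row $z+\ZZ$ with $z\in\CC\setminus\ZZ$, Euler's product gives
\begin{equation}\label{eq:row-product}
 \prod_{l\in\ZZ}\left(1-\frac{x^2}{(z+l)^2}\right)=\frac{S(z+x)S(z-x)}{S(z)^2}=1-\frac{S(x)^2}{S(z)^2}\,.
\end{equation}
For the row which carries the exponent $3$, we need
\[
 R(z)=xy\sum_{n\in\ZZ}\frac1{(z+n)^3}\prod_{l>n}\left(1-\frac{x^2}{(z+l)^2}\right)\prod_{l<n}\left(1-\frac{y^2}{(z+l)^2}\right).
\]

\begin{lem}\label{lem:row}
For $z\in\CC\setminus\ZZ$, we have
\[
 R(z)=S(x)S(y)\frac{S'(z)}{S(z)^3}+B_1(x,y)\,\frac{S(x)^2-S(y)^2}{S(z)^2}\,.
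\]
\end{lem}

\begin{proof}
We expand $R(z)$ at $z=0$ up to $O(z^{-1})$. The logarithmic derivative of $\prod_{l>0}(1-x^2/(z+l)^2)$ at $z=0$ is $2A_1(x)$, so the term $n=0$ contributes
\[
 S(x)S(y)\bigl(z^{-3}+2(A_1(x)-A_1(y))z^{-2}\bigr).
\]
In the terms with $n>0$, the only singular factor is $1-y^2/z^2$. Setting $z=0$ in the other factors, we see that these terms contribute $-S(y)F_1(x,y)z^{-2}$. In the same way, the terms with $n<0$ contribute $S(x)F_1(y,x)z^{-2}$. Since $A_1$ is even and $B_1$ is symmetric, Proposition~\ref{prop:telescoping} for $\omega=1$ gives
\[
 S(x)F_1(y,x)-S(y)F_1(x,y)=\bigl(S(x)^2-S(y)^2\bigr)B_1(x,y)-2S(x)S(y)\bigl(A_1(x)-A_1(y)\bigr).
\]
Altogether,
\[
 R(z)=S(x)S(y)z^{-3}+\bigl(S(x)^2-S(y)^2\bigr)B_1(x,y)z^{-2}+O(z^{-1}).
\]
The right side of the lemma has the same expansion. The difference $E(z)$ of the two sides is therefore $1$-periodic and holomorphic apart from at most simple poles at the integers, with a common residue $\rho$. It tends to zero uniformly as $|\Im z|\to\infty$, because $\sum_l|z+l|^{-2}$ and $1/S(z)$ do. By Liouville's theorem, $E(z)-\rho\pi\cot\pi z$ is constant. Its limits at $\pm i\infty$ are $\pm\rho\pi i$, so $\rho=0$ and $E=0$.
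\end{proof}

\begin{proof}[Proof of the Main Theorem]
We first prove \eqref{eq:gen}. Let $p_m$ and $T$ refer to the case $\omega=\tau$, and put $P(z)=\prod_{m\geq1}p_m(z)$. Multiplying out the products shows that
\[
 \theta(x)=x\prod_{\mu\succ0}\left(1-\frac{x^2}{\mu^2}\right),\qquad
 F(x,y)=xy^2\sum_{\lambda\succ0}\frac1{\lambda^3}\prod_{\mu\succ\lambda}\left(1-\frac{x^2}{\mu^2}\right)\prod_{\lambda\succ\mu\succ0}\left(1-\frac{y^2}{\mu^2}\right),
\]
where $\lambda,\mu$ run over $\ZZ_M\tau+\ZZ_N$ and the limits are taken as in \eqref{eq:MES}. Group the lattice points into rows. By \eqref{eq:row-product}, we obtain $\theta=SP=T$ and
\begin{equation}\label{eq:rows}
 F(x,y)=P(x)F_1(x,y)+S(y)\sum_{m\geq1}R(m\tau)\prod_{l>m}p_l(x)\prod_{0<l<m}p_l(y).
\end{equation}
Both limits are locally uniform in $(x,y)$, so they commute with taking Taylor coefficients. For $N\to\infty$ this holds because $\sum|\mu|^{-2}$ converges on each row. For $M\to\infty$ it holds because $p_m-1$ and, by Lemma~\ref{lem:row}, $R(m\tau)$ decay exponentially in $m$.

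Lemma~\ref{lem:row} states that
\[
 R(m\tau)=S(x)S(y)\frac{S'(m\tau)}{S(m\tau)^3}+B_1(x,y)\bigl(p_m(y)-p_m(x)\bigr).
\]
In \eqref{eq:rows}, the first summand produces $F_\tau(x,y)$ and the second produces a telescoping sum. Thus
\[
 F(x,y)=P(x)F_1(x,y)+F_\tau(x,y)+S(y)B_1(x,y)\bigl(P(y)-P(x)\bigr).
\]
Now insert Proposition~\ref{prop:telescoping} for $F_1$ and for $F_\tau$. The two terms $\pm P(x)S(y)B_1(x,y)$ cancel. What remains is \eqref{eq:gen}, since $\theta=SP$, $A_1+A_\tau=A$ and $B_1+B_\tau=B$ by Lemma~\ref{lem:taylor}.

It remains to compare coefficients. Write $[t^n]f$ for the coefficient of $t^n$ in $f$. The coefficient of $(-1)^{a+b}x^{2a+1}y^{2b+2}$ in \eqref{eq:gen} is the identity \eqref{eq:main} with $c_{a,b}^{j,m}$ replaced by
\begin{equation}\label{eq:closed}
 2(-1)^j\left(\boldsymbol 1_{m=0}\binom{2j}{2b+2}-\beta_{j,m}\,[t^{2a+1}](1-t^2)^m(1+t)^{2j}\right).
\end{equation}
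On the other hand, the recursion in \eqref{eq:c} multiplies the series $\sum_{a\geq0}c_{a,b}^{j,m}t^{2a+1}$ by $(1-t^2)/(2(m+1)(2j+m+1))$. Hence
\[
 c_{a,b}^{j,m}=\frac{2(-1)^j(2j)!}{2^m\,m!\,(2j+m)!}\,[t^{2a+1}](1-t^2)^m\left(\binom{2j}{2b+2}\frac{t}{1-t^2}-(1-4^{-j})(1+t)^{2j}\right).
\]
For $m\geq1$, the first term in the bracket can contribute only if $a<m$ and $b<j$, which is impossible when $j+m\leq a+b+1$. So $c_{a,b}^{j,m}$ equals \eqref{eq:closed} on the whole range of summation in \eqref{eq:main}.
\end{proof}

\bigskip

\noindent{\bf AI \& computational resource disclosure:} The statement of the Main Theorem is Bachmann's. The proof given here was found and written by Claude, an AI model, without computer algebra.

\begin{thebibliography}{BKM}

\bibitem[Ba1]{Ba1} H.~Bachmann, \textit{MacMahon's sums-of-divisors and their connection to multiple Eisenstein series}, Res. Number Theory \textbf{10} (2024), Art.~50.

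\bibitem[Ba2]{Ba2} H.~Bachmann, \textit{Zagier's $2$-$3$-$2$ formula for multiple Eisenstein series}, preprint, arXiv:2610.23052, 2026.

\bibitem[BK]{BK} H.~Bachmann and H.~Kanno, \textit{The $\mathfrak{sl}_2$-algebra structure of multiple Eisenstein series}, preprint, arXiv:2609.03777, 2026.

\bibitem[BKM]{BKM} H.~Bachmann, H.~Kanno and T.~Maesaka, \textit{Relations and derivatives of multiple Eisenstein series}, preprint, arXiv:2602.08176, 2026.

\bibitem[BT]{BT} H.~Bachmann and K.~Tasaka, \textit{The double shuffle relations for multiple Eisenstein series}, Nagoya Math. J. \textbf{230} (2018), 180--212.

\bibitem[BB]{BB} J.~M.~Borwein and D.~M.~Bradley, \textit{Thirty-two Goldbach variations}, Int. J. Number Theory \textbf{2} (2006), 65--103.

\bibitem[Bo]{Bo} O.~Bouillot, \textit{The algebra of multitangent functions}, J. Algebra \textbf{410} (2014), 148--238.

\bibitem[Br]{Br} F.~Brown, \textit{Mixed Tate motives over $\mathbb Z$}, Ann. of Math. (2) \textbf{175} (2012), 949--976.

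\bibitem[GKZ]{GKZ} H.~Gangl, M.~Kaneko and D.~Zagier, \textit{Double zeta values and modular forms}, in: Automorphic Forms and Zeta Functions, World Scientific, 2006, 71--106.

\bibitem[HHT]{HHT} Kh.~Hessami Pilehrood, T.~Hessami Pilehrood and R.~Tauraso, \textit{New properties of multiple harmonic sums modulo $p$ and $p$-analogues of Leshchiner's series}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3131--3159.

\bibitem[HHZ]{HHZ} Kh.~Hessami Pilehrood, T.~Hessami Pilehrood and J.~Zhao, \textit{On $q$-analogs of some families of multiple harmonic sum and multiple zeta star value identities}, arXiv:1307.7985, 2013.

\bibitem[LLO]{LLO} L.~Lai, C.~Lupu and D.~Orr, \textit{Elementary proofs of Zagier's formula for multiple zeta values and its odd variant}, arXiv:2201.09262, 2022.

\bibitem[L]{L} Z.~Li, \textit{Another proof of Zagier's evaluation formula of the multiple zeta values $\zeta(2,\ldots,2,3,2,\ldots,2)$}, Math. Res. Lett. \textbf{20} (2013), 947--950.

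\bibitem[SY]{SY} S.~Seki and S.~Yamamoto, \textit{A new proof of the duality of multiple zeta values and its generalizations}, Int. J. Number Theory \textbf{15} (2019), 1261--1265.

\bibitem[Y]{Y} J.~Yu, \textit{Modularity criteria for multiple Eisenstein series}, preprint, arXiv:2610.21291, 2026.

\bibitem[Z]{Z} D.~Zagier, \textit{Evaluation of the multiple zeta values $\zeta(2,\ldots,2,3,2,\ldots,2)$}, Ann. of Math. (2) \textbf{175} (2012), 977--1000.

\end{thebibliography}

\end{document}
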